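# Expansion of Bayes Extended Estimators by a Single Integration by Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okudo and Komaki expanded the posterior mean of the expectation parameter of a curved exponential family to order $1/n$, and deduced that its plugin density is asymptotically a projection of the Bayesian predictive density. We give a short, self-contained proof of their expansion. The increment of the parameter from its maximum likelihood estimate is written exactly as a multiple of the score. After one integration by parts, the coefficient of $1/n$ follows from posterior consistency, with no Gaussian approximation. The conditions are explicit and the expansion holds almost surely. The projection property follows at once, and a separate short argument recovers the optimality of the orthogonal shift.

## I. Introduction

A predictive density uses independent observations $x^n=\{x(1),\dots,x(n)\}$ from $p(x;\omega)$ to estimate the density of a further observation $y$. Under Kullback–Leibler loss and a prior $\pi$, the Bayes rule is the Bayesian predictive density $p_\pi(y\mid x^n)$, the posterior mean of $p(y;\omega)$ [2]. This mixture usually has no finite-dimensional description.

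Suppose that the model is a curved exponential family
$$
\mathcal P=\{p(x;\theta(\omega))\mid\omega\in\Omega\subset\mathbb R^d\}
$$
inside the full family
$$
\mathcal E=\{p(x;\theta)=s(x)\exp(\theta\cdot x-\Psi(\theta))\mid\theta\in\Theta\subset\mathbb R^m\}.
$$
Okudo and Komaki [1] proposed to predict with the member of $\mathcal E$ whose expectation parameter $\eta=\nabla\Psi(\theta)$ equals its posterior mean $\hat\eta_\pi$. They call $\hat\eta_\pi$ the *Bayes extended estimator*. Their main theorem expands it around the maximum likelihood estimator $\hat\omega$, and the comparison with the expansion of $p_\pi(y\mid x^n)$ in [3] rests on that theorem.

The proof in [1] uses Laplace's method, the usual tool for posterior means [4]–[7] (see [8] for nonasymptotic bounds). Even in its shortest form, that method rescales the parameter, expands the integrand to cubic order, controls the remainder under the integral, and evaluates Gaussian moments up to order four. The alternative of Woodroofe [9] and Weng and Woodroofe [10] transforms the likelihood to exact normal form and then applies Stein's identity.

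The present proof uses neither a normal approximation nor a change of variables. Let $nL$ be the log-likelihood, $E_n$ the posterior expectation, and $f$ a smooth function. Both $f-f(\hat\omega)$ and the score vanish at $\hat\omega$. We divide the first by the second and integrate by parts:
$$
f-f(\hat\omega)=-V^a\partial_aL
\quad\Longrightarrow\quad
n\{E_n[f]-f(\hat\omega)\}=E_n[\partial_aV^a+V^a\partial_a\log\pi]+o(1).
$$
The factor $n$ has now been absorbed, so the limit of the right side needs only posterior consistency. Differentiating the identity on the left twice gives that limit directly in information-geometric form.

The individual devices are known. The division is Hadamard's lemma, and division followed by integration by parts is familiar from stationary phase [11, Sec. 7.7]. Gwilliam and Johnson-Freyd [12] use the same divergence relation to generate formal expansions of normalized integrals. The closest statistical work is that of Rosa [13], who uses prior-weighted divergences and cutoff functions to prove Bernstein–von Mises theorems. He also reads off the posterior bias of certain linear and quadratic functionals from such a divergence. Our contribution is to combine these devices into a complete elementary proof of the theorem of [1]. The formulas themselves are due to [1] and [3].

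Section II fixes the notation and conditions. Section III-A states the main theorem, Section III-B derives the projection property, and Section III-C treats the risk. The whole proof of the main theorem is in Appendix A.

## II. Preliminaries

We take $\mathcal E$ to be minimal and $\Theta$ to be the interior of its natural parameter space. Thus $\Theta$ is convex, $\Psi$ is smooth with positive definite Hessian, and $\theta\mapsto\eta$ is a diffeomorphism onto an open set [14]. We write $\partial_a=\partial/\partial\omega^a$ and $\partial^i=\partial/\partial\eta_i$, and sum over repeated indices.

Put
$$
\ell(\theta;z)=\theta\cdot z-\Psi(\theta),\qquad L(\omega;z)=\ell(\theta(\omega);z).
$$
The posterior density is proportional to $\pi(\omega)e^{nL(\omega;\bar x)}$, where $\bar x$ is the sample mean, and
$$
-\partial_aL(\omega;z)=\partial_a\theta\cdot(\eta(\omega)-z).\tag{1}
$$

The Fisher inner product is $\langle h,h'\rangle=\int hh'/p\,dy$. The metric and the e- and m-connection coefficients of $\mathcal P$ are [15]
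$$
g_{ab}=\partial_a\theta\cdot\partial_b\eta,\qquad
\Gamma^{\rm e}_{abc}=\partial_a\partial_b\theta\cdot\partial_c\eta,\qquad
\Gamma^{\rm m}_{abc}=\partial_a\partial_b\eta\cdot\partial_c\theta.\tag{2}
$$
Indices are raised with the inverse matrix $(g^{ab})$. Let $T_{abc}=\Gamma^{\rm m}_{abc}-\Gamma^{\rm e}_{abc}$ and $T_a=T_{abc}g^{bc}$, and let $\pi_J=\sqrt{\det(g_{ab})}$ be the Jeffreys prior. By (2), $\partial_ag_{bc}=\Gamma^{\rm e}_{abc}+\Gamma^{\rm m}_{acb}$, so
$$
\partial_a\log\pi_J=\tfrac12g^{bc}\partial_ag_{bc}=g^{bc}\Gamma^{\rm e}_{abc}+\tfrac12T_a.\tag{3}
$$

Let $\omega_0$, $\theta_0$ and $\eta_0$ be the true values. For regularity conditions, [1] refers to [16]. We use the following, the last of which concerns the function $f$ being averaged.

- **(C1)** The point $\omega_0$ is interior to $\Omega$. Near $\omega_0$, the map $\theta(\omega)$ is $C^3$ with Jacobian of rank $d$, and $\pi$ is positive and $C^1$.
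- **(C2)** If $\theta(\omega_j)\to\theta_0$, then $\omega_j\to\omega_0$.
- **(C3)** $\int(1+|f|)\,e^{kL(\omega;z_*)}\pi\,d\omega<\infty$ for some $k\ge0$ and $z_*\in\mathbb R^m$.

Condition (C1) asks for less smoothness than the proof in [1] uses, and (C2) is the usual identifiability condition. Condition (C3) holds as soon as the posterior mean of $f$ exists for one sample, so improper priors are allowed. We assume (C1), (C2), and (C3) for the components of $\eta$ throughout.

## III. Main results

### A. Expansion of posterior means

Define the differential operator
$$
\mathcal Af=\frac{g^{ab}}2\left(\partial_a\partial_bf-\Gamma^{{\rm m}\,c}_{ab}\partial_cf\right)
+g^{ab}\left(\partial_b\log\frac{\pi}{\pi_J}+\frac{T_b}2\right)\partial_af.\tag{4}
$$

**Theorem III.1.** *Let $f$ be $C^2$ near $\omega_0$ and satisfy (C3). Almost surely, $\hat\omega$ exists for large $n$, converges to $\omega_0$, and*
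$$
E_n[f]=f(\hat\omega)+\frac1n(\mathcal Af)(\hat\omega)+o(n^{-1}).\tag{5}
$$
*In particular, with all coefficients evaluated at $\hat\omega$,*
$$
\hat\eta_\pi=\eta(\hat\omega)
+\frac{g^{ab}}{2n}\left(\partial_a\partial_b\eta-\Gamma^{{\rm m}\,c}_{ab}\partial_c\eta\right)
+\frac{g^{ab}}{n}\left(\partial_b\log\frac{\pi}{\pi_J}+\frac{T_b}2\right)\partial_a\eta+o(n^{-1}).\tag{6}
$$

*Proof.* The proof is given in Appendix A. ∎

Equation (6) is Theorem III.1 of [1], with an almost sure remainder in place of $o_p(n^{-1})$.

**Example (Fisher circle model).** Let $x\sim{\rm N}(\eta(\omega),I_2)$ with $\eta(\omega)=(\cos\omega,\sin\omega)$, and take the uniform prior on the circle. With $v=\omega-\hat\omega$, we have $-\partial_\omega L=\|\bar x\|\sin v$, and the division by the score is explicit:
$$
\eta(\omega)-\eta(\hat\omega)=-V\,\partial_\omega L,\qquad
V=\frac{\eta'(\hat\omega+v/2)}{\|\bar x\|\cos(v/2)}.
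$$
At $v=0$ the derivative of $V$ is $-\eta(\hat\omega)/(2\|\bar x\|)$. Since $\|\bar x\|\to1$,
$$
\hat\eta_\pi=\left(1-\frac1{2n}\right)\frac{\bar x}{\|\bar x\|}+o(n^{-1}).
$$
This agrees with the exact shrinkage factor $I_1(n\|\bar x\|)/I_0(n\|\bar x\|)$, a ratio of modified Bessel functions, found in [1].

### B. Projection onto the exponential family

Theorem III.1 expands both predictive densities. In the next statement, (7) is Theorem III.2 of [1] and (8) is the expansion of [3].

**Theorem III.2.** *Almost surely, for every $y$ and with all coefficients evaluated at $\hat\omega$,*
$$
p(y;\hat\eta_\pi)=p(y;\hat\omega)+\frac1n(\mathcal A\eta_i)\,\partial^ip+o(n^{-1}),\tag{7}
$$
$$
p_\pi(y\mid x^n)=p(y;\hat\omega)+\frac1n\mathcal Ap+o(n^{-1}).\tag{8}
$$
*The shift $(\mathcal A\eta_i)\partial^ip$ is the Fisher-orthogonal projection of $\mathcal Ap$ onto the tangent space of $\mathcal E$.*

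*Proof.* Equation (7) follows from (6) and the differentiability of $p(y;\eta)$ in $\eta$.

Equation (8) is (5) for $f=p(y;\cdot)$, once (C3) is checked. Choose $j\ge1$ so large that $w=(y+j\eta_0)/(j+1)$ lies in $\eta(\Theta)$. The concave functions $\ell(\cdot;\eta_0)$ and $\ell(\cdot;w)$ have critical points and are therefore bounded above. Hence
$$
(1+p(y;\omega))\,e^{jL(\omega;\eta_0)}=e^{jL(\omega;\eta_0)}+s(y)e^{(j+1)L(\omega;w)}
$$
is bounded in $\omega$. Multiplying by the integrable function $e^{kL(\omega;z_*)}\pi$ gives (C3), because $L$ is affine in its second argument.

The tangent space of $\mathcal E$ is spanned by the functions $(y_i-\eta_i)p$. If $\int h\,dy=0$, then $\langle h,(y_i-\eta_i)p\rangle=\int y_ih\,dy$. Differentiating $\int p\,dy=1$ and $\int y_ip\,dy=\eta_i$ shows that both shifts integrate to zero and have first moments $\mathcal A\eta_i$. Their difference is thus orthogonal to the tangent space. ∎

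### C. Risk along orthogonal shifts

Let $(\omega,\xi)$ be $C^2$ coordinates of $\mathcal E$ near $\theta_0$ such that $\mathcal P$ is given by $\xi=0$ and $\partial_\kappa\theta\cdot\partial_a\eta=0$ on $\mathcal P$. Here $\partial_\kappa=\partial/\partial\xi^\kappa$. Put
$$
g_{\kappa\lambda}=\partial_\kappa\theta\cdot\partial_\lambda\eta,\qquad
H_{ab\kappa}=\partial_a\partial_b\eta\cdot\partial_\kappa\theta,\qquad
H_{ab}^{\ \ \kappa}=H_{ab\lambda}g^{\lambda\kappa}.
$$
The tensor $H$ is the mixture embedding curvature. Following [1], consider the estimators with coordinates
$$
\tilde\omega=\hat\omega+\frac{\alpha(\hat\omega)+r_n}n,\qquad
\tilde\xi=\frac{\beta(\hat\omega)+r_n'}n,\tag{9}
$$
where $\alpha$ and $\beta$ are $C^1$ and $r_n,r_n'=o_p(1)$. For given $r_n$ and $r_n'$, let $R(\alpha,\beta)$ be the Kullback–Leibler risk at $\omega_0$.

As in [1, Sec. II], we assume in this subsection that the $o_p(1)$ remainders in expansions of the loss have expectation $o(1)$. Uniform integrability suffices for this. The assumption is used only in the last paragraph of Appendix B.

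**Proposition III.1** ([1, Proposition III.2])**.** *We have $R(0,0)=d/(2n)+o(n^{-1})$ and, with coefficients evaluated at $\omega_0$,*
$$
n^2\{R(\alpha,\beta)-R(0,0)\}\to
\tfrac12g_{ab}\alpha^a\alpha^b+\nabla^{\rm e}_a\alpha^a
+\tfrac12g_{\kappa\lambda}\beta^\kappa\beta^\lambda-\tfrac12H_{ab\kappa}g^{ab}\beta^\kappa,\tag{10}
$$
*where $\nabla^{\rm e}_a\alpha^a=\partial_a\alpha^a+\alpha^ag^{bc}\Gamma^{\rm e}_{abc}$.*

*Proof.* The proof is given in Appendix B. ∎

**Theorem III.3** ([1, Theorem III.3])**.** *For every $\alpha$, the limit in (10) is minimized by*
$$
\beta^\kappa_{\rm opt}=\tfrac12H_{ab}^{\ \ \kappa}g^{ab}.
$$
*This is the orthogonal shift of $\hat\eta_\pi$.*

*Proof.* The terms of (10) involving $\beta$ equal $\frac12\|\beta-\beta_{\rm opt}\|^2-\frac12\|\beta_{\rm opt}\|^2$ in the metric $g_{\kappa\lambda}$. By (6), the shifts of $\hat\eta_\pi$ satisfy $\alpha^a\partial_a\eta+\beta^\kappa\partial_\kappa\eta=\mathcal A\eta$. Taking the dot product with $\partial_\lambda\theta$ gives $g_{\kappa\lambda}\beta^\kappa=\frac12g^{ab}H_{ab\lambda}$. ∎

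**Example (Fisher circle model, continued).** With $\eta(\omega,\xi)=(1+\xi)(\cos\omega,\sin\omega)$, the metric is the identity on $\mathcal P$ and $H=-1$. Hence $\beta_{\rm opt}=-1/2$, which is the inward shift found above. It lowers the risk by $1/(8n^2)+o(n^{-2})$.

## Appendix A. Proof of Theorem III.1

Fix a sequence of observations with $\bar x\to\eta_0$. Almost every sequence has this property, and the rest of the argument is deterministic.

**Step 1: Consistency.** We show that for every small closed ball $U$ centered at $\omega_0$, the estimator $\hat\omega$ exists and lies in $U$ for large $n$, and that
$$
n\,E_n\big[(1+|f|)\,1_{\Omega\setminus U}\big]\to0.\tag{11}
$$
Subtracting $\ell(\theta_0;z)$ from $\ell$, we may suppose that $\ell(\theta_0;z)=0$. By (C2), there is a small $\rho>0$ such that $|\theta(\omega)-\theta_0|\ge\rho$ off $U$.

The function $\ell(\cdot;\eta_0)$ has a strict maximum at $\theta_0$. So for some $c>0$ and all $z$ near $\eta_0$, we have $\ell(\theta;z)\le-2c$ on the sphere $|\theta-\theta_0|=\rho$. By concavity the same bound holds outside the sphere. Thus $L(\omega;z)\le-2c$ off $U$, and for large $n$ the maximum of $L(\cdot;\bar x)$ is attained, and only in $U$.

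By continuity, $L(\cdot;\bar x)\ge-c$ on a fixed ball $B$ around $\omega_0$ for large $n$. Also
$$
nL(\omega;\bar x)=kL(\omega;z_*)+(n-k)L(\omega;z_n),\qquad z_n=\frac{n\bar x-kz_*}{n-k}\to\eta_0.
$$
The expectation in (11) is therefore at most
$$
\frac{e^{-2c(n-k)}\int(1+|f|)e^{kL(\omega;z_*)}\pi\,d\omega}{e^{-cn}\int_B\pi\,d\omega}=O(e^{-cn}).
$$

**Step 2: Division by the score.** By (1), $-\partial_a\partial_bL(\omega_0;\eta_0)=g_{ab}(\omega_0)$. Choose a closed ball $K$ centered at $\omega_0$ on which the smoothness and positivity assumptions hold, and on which $(-\partial_a\partial_bL(\cdot;z))$ is positive definite for all $z$ near $\eta_0$. For $u,\omega\in K$, put $\omega_t=u+t(\omega-u)$ and
$$
J_{ab}=-\int_0^1\partial_a\partial_bL(\omega_t;z)\,dt,\qquad
F_b=\int_0^1\partial_bf(\omega_t)\,dt,\qquad V=J^{-1}F.
$$
If $u$ is a critical point of $L(\cdot;z)$, then $-\partial_aL(\omega;z)=J_{ab}(\omega-u)^b$ and $f(\omega)-f(u)=F_b(\omega-u)^b$. Since $J$ is symmetric,
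$$
f(\omega)-f(u)=-V^a\,\partial_aL(\omega;z).\tag{12}
$$
This applies to $(u,z)=(\hat\omega,\bar x)$ for large $n$, and to $(u,z)=(\omega_0,\eta_0)$. Call the corresponding fields $V_n$ and $V_0$. Both $V$ and its first derivatives in $\omega$ are jointly continuous in $(\omega,u,z)$, so $V_n\to V_0$ in $C^1(K)$.

**Step 3: Integration by parts.** Write $\operatorname{div}_\pi V=\partial_aV^a+V^a\partial_a\log\pi$. Let $\chi$ be a smooth function supported in the interior of $K$ and equal to $1$ near $\omega_0$. The integral of $\partial_a(\chi V_n^a\pi e^{nL})$ vanishes, so (12) gives
$$
n\,E_n[\chi\,(f-f(\hat\omega))]=E_n[\operatorname{div}_\pi(\chi V_n)].
$$
By (11), removing $\chi$ changes the left side by $o(1)$. On the right, the integrand converges uniformly to the bounded continuous function $\operatorname{div}_\pi(\chi V_0)$, and by (11) the posterior concentrates at $\omega_0$. Hence
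$$
n\{E_n[f]-f(\hat\omega)\}\to(\operatorname{div}_\pi V_0)(\omega_0).\tag{13}
$$

**Step 4: The value of the limit.** By (1), identity (12) for $V_0$ reads
$$
f-f(\omega_0)=W\cdot(\eta-\eta_0),\qquad W=V_0^a\,\partial_a\theta.
$$
Since $W$ is $C^1$ and $\eta-\eta_0$ vanishes at $\omega_0$, we may compare Taylor coefficients there up to order two:
$$
\partial_bf=W\cdot\partial_b\eta,\qquad
\partial_b\partial_cf=W\cdot\partial_b\partial_c\eta+\partial_bW\cdot\partial_c\eta+\partial_cW\cdot\partial_b\eta.
$$
By (2), the first equation says that $V_0^a=g^{ab}\partial_bf$. In the second,
$$
W\cdot\partial_b\partial_c\eta=\Gamma^{{\rm m}\,a}_{bc}\partial_af,\qquad
\partial_bW\cdot\partial_c\eta=g_{ac}\,\partial_bV_0^a+V_0^a\,\Gamma^{\rm e}_{abc}.
$$
Contracting the second equation with $g^{bc}/2$ and using (3), we get
$$
\frac{g^{bc}}2\left(\partial_b\partial_cf-\Gamma^{{\rm m}\,a}_{bc}\partial_af\right)
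=\partial_aV_0^a+V_0^a\left(\partial_a\log\pi_J-\frac{T_a}2\right).
$$
Adding $V_0^a\{\partial_a\log(\pi/\pi_J)+T_a/2\}$ to both sides gives $\mathcal Af=\operatorname{div}_\pi V_0$ at $\omega_0$. As $\mathcal Af$ is continuous and $\hat\omega\to\omega_0$, (13) is (5). The choice $f=\eta_i$ gives (6). ∎

## Appendix B. Proof of Proposition III.1

Let $\hat\theta=\theta(\hat\omega)$, $\hat\eta=\eta(\hat\omega)$ and $\tilde\theta=\theta(\tilde\omega,\tilde\xi)$. The Kullback–Leibler divergence
$$
D(\theta,\theta')=\Psi(\theta')-\Psi(\theta)-(\theta'-\theta)\cdot\nabla\Psi(\theta)
$$
satisfies the standard three-point identity
$$
D(\theta_0,\tilde\theta)-D(\theta_0,\hat\theta)=D(\hat\theta,\tilde\theta)+(\tilde\theta-\hat\theta)\cdot(\hat\eta-\eta_0).\tag{14}
$$
By (9), with coefficients evaluated at $\hat\omega$,
$$
n(\tilde\theta-\hat\theta)=(\alpha+r_n)^a\partial_a\theta+(\beta+r_n')^\kappa\partial_\kappa\theta+O_p(n^{-1}).\tag{15}
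$$
Below, coefficients without an argument are evaluated at $\omega_0$. From (15),
$$
n^2D(\hat\theta,\tilde\theta)=\tfrac12g_{ab}\alpha^a\alpha^b+\tfrac12g_{\kappa\lambda}\beta^\kappa\beta^\lambda+o_p(1).
$$

It remains to expand the last term of (14). Put $Z=\sqrt n(\bar x-\eta_0)$ and $S^a=g^{ab}\partial_b\theta\cdot Z$. Since $Z$ has mean zero and covariance $\nabla^2\Psi(\theta_0)$,
$$
E[S^aS^b]=g^{ab},\qquad E[S^aZ]=g^{ab}\partial_b\eta.\tag{16}
$$
By (1), the likelihood equation is
$$
\sqrt n\,\partial_a\theta(\hat\omega)\cdot(\hat\eta-\eta_0)=\partial_a\theta(\hat\omega)\cdot Z.
$$
Together with $\hat\omega\to\omega_0$, it yields $\sqrt n(\hat\omega-\omega_0)=S+o_p(1)$.

For the parallel part of (15), put $G=\alpha^a\partial_a\theta$. The likelihood equation gives
$$
n\,G(\hat\omega)\cdot(\hat\eta-\eta_0)=\sqrt n\,G(\hat\omega)\cdot Z=\sqrt n\,G\cdot Z+S^b\,\partial_bG\cdot Z+o_p(1).
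$$
For the orthogonal part, expand $\eta(\omega_0)$ around $\hat\omega$ to second order. The linear term is annihilated by $\partial_\kappa\theta(\hat\omega)$, so
$$
n\,\partial_\kappa\theta(\hat\omega)\cdot(\hat\eta-\eta_0)=-\tfrac12H_{ab\kappa}S^aS^b+o_p(1).
$$
Consequently $r_n'$ contributes $o_p(1)$ to $n^2$ times (14), as does the last term of (15). The contribution of $r_n$ does not involve $\alpha$ or $\beta$, so it cancels when we subtract the case $\alpha=\beta=0$. Thus $n^2$ times the difference of the two losses is
$$
\tfrac12g_{ab}\alpha^a\alpha^b+\tfrac12g_{\kappa\lambda}\beta^\kappa\beta^\lambda
+\sqrt n\,G\cdot Z+S^b\,\partial_bG\cdot Z-\tfrac12H_{ab\kappa}\beta^\kappa S^aS^b+o_p(1).
$$

Now take expectations. The third term has mean zero. By (16) and (2), the fourth has mean $g^{bc}\partial_bG\cdot\partial_c\eta=\nabla^{\rm e}_a\alpha^a$, and the fifth has mean $-\frac12H_{ab\kappa}g^{ab}\beta^\kappa$. This proves (10). Finally, $nD(\theta_0,\tilde\theta)=\frac12g_{ab}S^aS^b+o_p(1)$ has expectation $d/2+o(1)$. ∎
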